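\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\univ}[1]{\mathcal{U}(\mathfrak{#1})}
\newcommand{\D}{\mathscr{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Cyc}{\mathsf{Z}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dzuck}[3]{\mathbb{D}^{#3}\Gamma^{#1}_{#2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CCy}{CC}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Deg}{Deg}
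\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{subsection}

\begin{document}

\title{Normalized Bernstein degree and uniformly bounded families of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Kitagawa introduced uniformly bounded families of $\D$-modules and of $\lie{g}$-modules. He showed that they are stable under the standard operations, and that the lengths of the $\univ{g}^{G'}$-modules $H_j(\lie{g}',K';V\otimes V')$ are bounded on them. In this paper, we replace these statements by inequalities which hold for all irreducible modules.

Let $\nu(V)$ be the Bernstein degree of $V$ divided by the square root of that of $\univ{g}/\Ann V$. We prove that $\nu(V)$ is comparable with the degree of the whole characteristic cycle of the localization of $V$. For holonomic modules, the above lengths are then at most $C\deg(\Ad G')\nu(V)\nu(V')$ with $C$ depending only on $G$, and the dependence on each of the three factors is optimal. For other modules, the same bound holds modulo modules of smaller Krull dimension. We also prove that a family of modules of finite length is uniformly bounded if and only if its $\lie{n}$-homology has bounded dimension.
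\end{abstract}

\section{Introduction}

In this paper, we attach a number $\nu(V)$ to each irreducible module $V$ of a complex reductive Lie algebra, and show that it governs the boundedness phenomena studied by M.~Kitagawa in \cite{Ki}.

Let $G$ be a connected reductive algebraic group over $\CC$ and $X$ its flag variety. In \cite{Ki}, a family of holonomic twisted $\D$-modules is called uniformly bounded if its Bernstein multiplicities are bounded on affine charts, the charts being chosen uniformly in the twist. A family of $\lie{g}$-modules is called uniformly bounded if the lengths are bounded and the composition factors are the global sections of such a family on $X$. Kitagawa proves that the standard operations on $\D$-modules preserve uniform boundedness \cite[Theorem 1.1]{Ki}. He deduces that, for a fixed reductive subgroup $G'$, the $\univ{g}^{G'}$-modules $H_j(\lie{g}',K';V\otimes V')$ have bounded length when $V$ and $V'$ run over uniformly bounded families \cite[Theorem 1.4]{Ki}. Related bounds for algebraic families of $\D$-modules are given in \cite{AGM}.

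We answer three questions left open by these results. Which families of $\lie{g}$-modules are uniformly bounded? How does the bound depend on the modules and on $G'$? What remains true without holonomicity?

Let us define the invariants. We write $\Dim$ and $\Deg$ for the Gelfand--Kirillov dimension and the Bernstein degree. For an irreducible $\lie{g}$-module $V$ with annihilator $I$, set
\[
\delta(V):=\Dim V-\tfrac12\Dim(\univ{g}/I),\qquad
\nu(V):=\frac{\Deg V}{\sqrt{\Deg(\univ{g}/I)}}.
\]
For example, $\delta(V)=0$ and $\nu(V)=1$ if $V$ is finite dimensional, by Burnside's theorem. For a module of finite length, let $\delta$ be the maximum and $\nu$ the sum of the values on the composition factors. Let $d(G')$ be the degree of the subvariety $\Ad(G')$ of $\End(\lie{g})$. Finally, $\Len^k$ denotes the length modulo modules of Krull dimension less than $k$ (Subsection \ref{sect:length}), so that $\Len^0$ is the usual length.

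Let $K'$ be a reductive group such that $(\lie{g}',K')$ is a subpair of a pair $(\lie{g},K')$ and $\Ad_{\lie{g}}(K')\subset\Ad(G')$. The case $K'=\{e\}$ is allowed. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ depending only on $G$ with the following property. Let $G'$ be any reductive subgroup of $G$ and $K'$ as above. Let $V$ be a $(\lie{g},K')$-module and $V'$ a $(\lie{g}',K')$-module, both of finite length. Put $k=\delta(V)+\delta(V')$. Then we have
\[
\sum_j\Len^k_{\univ{g}^{G'}}\bigl(H_j(\lie{g}',K';V\otimes V')\bigr)\le C\,d(G')\,\nu(V)\,\nu(V').
\]
\end{theorem}

For every $G'$, the bound is attained by Verma modules up to a factor depending only on $G$ (Proposition \ref{prop:sharp}). For $G=G'=\mathrm{SL}_2$, it is attained by irreducible modules for which $\nu(V)$ and $\nu(V')$ have any prescribed orders of magnitude (Proposition \ref{prop:sharp2}). We do not compute $C$, and for $k>0$ we do not determine the exact Krull dimension of the homology.

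The next theorem shows that the case $k=0$ contains \cite[Theorem 1.4]{Ki}. It also shows that uniform boundedness is necessary for the conclusion of that theorem when $G'=G$.

\begin{theorem}\label{thm:criterion}
For a family $(V_i)$ of $\lie{g}$-modules of finite length, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The family is uniformly bounded.
\item $\delta(V_i)=0$ for all $i$, and $\nu(V_i)$ is bounded.
\item $\dim H_*(\lie{n};V_i)$ is bounded, where $\lie{n}$ runs over the nilradicals of all Borel subalgebras.
\end{enumerate}
If the $V_i$ are irreducible, the following condition is also equivalent to them.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\dim H_*(\lie{g};V_i\otimes\Delta)$ is bounded, where $\Delta$ runs over the Verma modules for all Borel subalgebras.
\end{enumerate}
\end{theorem}

Both theorems rest on the following comparison. The degree of a cycle on $T^*X$ is taken in a fixed projective embedding.

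\begin{theorem}\label{thm:comparison}
Let $V=\Gamma(\calM)$ be an irreducible $\lie{g}$-module, where $\calM$ is an irreducible $\D$-module on $X$ with a dominant twist. Then $\dim\Ch\calM=\dim X+\delta(V)$, and
\[
C^{-1}\nu(V)\le\deg\CCy(\calM)\le C\,\nu(V)
\]
for a constant $C$ depending only on $G$.
\end{theorem}

The upper bound is the main point. The Bernstein degree sees only those components of $\CCy(\calM)$ which have the largest images under the moment map, so we have to show that these components control all the others. We construct an element of the group algebra of the Weyl group which annihilates the other components, and which nevertheless acts on characteristic cycles as a positive combination of exact functors (Theorem \ref{thm:leading}).

On the way, we extend \cite[Theorem 1.1]{Ki} to linear estimates for arbitrary quasi-coherent modules (Theorem \ref{thm:operations}). This part uses the methods of Bernstein \cite{Be} and Kitagawa, and the use of Zuckerman functors in the proof of Theorem \ref{thm:main} is also Kitagawa's. We obtain linear estimates for tensoring with finite-dimensional modules and for cohomological induction as well (Corollary \ref{cor:operations}).

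Let us mention other related work. The Weyl group action on characteristic cycles of highest weight modules and Harish-Chandra modules is classical \cite{KT,BoBr,SV}. So is the proportionality between Bernstein degrees of highest weight modules and Goldie ranks \cite{Jo80}, on which Lemma \ref{lem:rank} is modeled. For an arbitrary irreducible module, I.~Losev \cite{Lo} shows that every component of the associated variety meets the nilpotent orbit attached to the annihilator, and that $\delta=0$ in the holonomic case. Projective functors on irreducible holonomic modules are studied in \cite{MMM}. T.~Mochizuki \cite{Mo} shows that the holonomic $\D$-modules on a projective variety whose characteristic cycles are dominated by a given cycle lie in one algebraic family. To our knowledge, no bound for the characteristic cycle of a general irreducible module in terms of its Bernstein degree was known.

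The plan of the paper is as follows. Section 2 collects standard material. Section 3 contains the estimates for $\D$-modules. In Section 4, we bound a characteristic cycle by its leading term, and in Section 5 we prove Theorem \ref{thm:comparison}. Theorems \ref{thm:main} and \ref{thm:criterion} and the optimality statements are proved in Section 6.

\subsection*{Notation and convention}

We put $\U=\univ{g}$ and $n=\dim X$. We denote by $W$ the Weyl group, by $\mu\colon T^*X\to\lie{g}^*$ the moment map, and by $\AV(V)\subset\lie{g}^*$ the associated variety. The Bernstein degree is normalized by $\dim F_tV\sim\Deg(V)\,t^d/d!$ for a good filtration, where $d=\Dim V$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $G$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The symbol $H_*$ stands for the direct sum of all homology groups. Homology of varieties is Borel--Moore homology with rational coefficients.

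A weight $\lambda$ is dominant if $\langle\lambda,\alpha^\vee\rangle$ is not a negative integer for any positive root $\alpha$. Let $\U_\lambda$ be the quotient of $\U$ with infinitesimal character $\lambda$. We parametrize the algebras $\D_\lambda$ of twisted differential operators on $X$ so that $\Gamma(\D_\lambda)=\U_\lambda$ and $\Gamma$ is exact for dominant $\lambda$. (The sign in \cite{Ki} is the opposite one.) Tensoring with $\calO(\eta)$ changes $\lambda$ to $\lambda+\eta$, and $\calL:=\calO(2\rho)$ is very ample. We write $\Delta(\lambda)$ for the Verma module of highest weight $\lambda-\rho$ for a fixed Borel subalgebra $\lie{b}$, and $L(\lambda)$ for its irreducible quotient.

\section{Preliminary}

In this section, we fix the measures of size used below and recall the facts we need about localization.

\subsection{Length of order $k$}\label{sect:length}

We refer to \cite[Chapter 6]{MR} for the Krull dimension. Let $E$ be a module over a noetherian ring, or a quasi-coherent twisted $\D$-module. For $k\ge0$, let $\Len^k(E)$ be the supremum of the lengths $r$ of chains $E_0\subset\dots\subset E_r$ of noetherian submodules such that each $E_i/E_{i-1}$ is non-zero and has Krull dimension at least $k$. This is the length of $E$ in the quotient by the Serre subcategory of modules all of whose noetherian submodules have Krull dimension less than $k$. Hence $\Len^k$ is additive in short exact sequences. It is non-increasing in $k$.

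The Krull dimension is the deviation of the poset of submodules. This gives the following lemma.

\begin{lemma}\label{lem:length}
\begin{enumerate}[(i)]
\item If there is a strictly increasing map from the poset of noetherian submodules of $E$ to that of $E'$, then $\Len^k(E)\le\Len^k(E')$.
\item If $E$ is noetherian and $\Len^k(E)<\infty$, then $E$ has Krull dimension at most $k$.
\end{enumerate}
\end{lemma}

The next lemma reduces relative homology to absolute homology.

\begin{lemma}\label{lem:relative}
Let $\lie{m}$ be a subalgebra reductive in a Lie algebra $\lie{k}$. Let $E$ be a $\lie{k}$-module, locally finite and completely reducible over $\lie{m}$, with a commuting action of a ring $R$. For any additive function $\ell$ on $R$-modules with values in $[0,\infty]$, we have
\[
\ell(H_*(\lie{k},\lie{m};E))\le C\,\ell(H_*(\lie{k};E)),
\]
where $C$ depends only on $\dim\lie{k}$. The same holds for cohomology.
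\end{lemma}

\begin{proof}
Consider the Hochschild--Serre spectral sequence \cite{HS}
\[
H_p(\lie{k},\lie{m};E)\otimes H_q(\lie{m};\CC)\Rightarrow H_{p+q}(\lie{k};E).
\]
Its differentials connect the position $(p,0)$ only with columns $p'<p$. Hence
\[
\ell(H_p(\lie{k},\lie{m};E))\le\ell(H_p(\lie{k};E))+2^{\dim\lie{k}}\sum_{p'<p}\ell(H_{p'}(\lie{k},\lie{m};E)),
\]
and we conclude by induction on $p$. The proof for cohomology is identical.
\end{proof}

\subsection{Localization and primitive ideals}

\begin{fact}[\cite{BB81,BB83,Mi}]\label{fact:BB}
\begin{enumerate}[(i)]
\item Let $\lambda$ be dominant. Then $\Gamma$ is exact on quasi-coherent $\D_\lambda$-modules, and $\Gamma(\D_\lambda\otimes_{\U_\lambda}V)=V$. The functor $\Gamma$ sends an irreducible module to an irreducible module or zero, and each irreducible $\U_\lambda$-module comes from a unique irreducible $\D_\lambda$-module.
\item If $\lambda$ is regular, then $R\Gamma$ and $\D_\lambda\otimes^L_{\U_\lambda}(\cdot)$ are inverse equivalences of bounded derived categories. If $\lambda$ is also dominant, both are exact.
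\item Let $\lambda$ be regular and dominant, and $\lambda+\eta$ dominant. Let $F$ be the irreducible finite-dimensional module with extremal weight $\eta$. Then $\Gamma(\calM\otimes\calO(\eta))$ is the summand of $F\otimes\Gamma(\calM)$ with generalized infinitesimal character $\lambda+\eta$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Ja,Jo85}]\label{fact:primitive}
Let $I$ be a primitive ideal of $\U$. Then $\AV(\U/I)$ is the closure of a nilpotent orbit $\OO$. The ideal $I$ is the annihilator of an irreducible highest weight module, and any such module has Gelfand--Kirillov dimension $\frac12\dim\OO$. The ring $\U/I$ has a minimal non-zero ideal $J/I$. Its left and right annihilators are $I$, and $\Dim(\U/J)<\Dim(\U/I)$.
\end{fact}

The closure $\overline{T^*X}$ of $T^*X$ in $X\times\PP(\lie{g}^*\oplus\CC)$ is the projective bundle $\PP(T^*X\oplus\CC)$. The degree of a cycle on $T^*X$ means the degree of its closure with respect to $\calL\boxtimes\calO(1)$.

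Let $\calM$ be a coherent $\D_\lambda$-module. If $\dim\Ch\calM\le n+k$, we write $\CCy_k(\calM)$ for the $(n+k)$-dimensional part of the characteristic cycle and $\deg_k\calM$ for its degree. Otherwise we put $\deg_k\calM=\infty$. For a quasi-coherent module, we take the supremum over coherent submodules. In Theorem \ref{thm:comparison}, $\CCy$ means $\CCy_k$ for $n+k=\dim\Ch\calM$.

\begin{lemma}\label{lem:lengthdeg}
If $\lambda$ is dominant and $\calM$ is quasi-coherent, then
$\Len^k_{\U}(\Gamma(\calM))\le\Len^k(\calM)\le\deg_k\calM$.
\end{lemma}

\begin{proof}
For a submodule $E\subset\Gamma(\calM)$ we have $\Gamma(\D_\lambda E)=E$ by Fact \ref{fact:BB} (i). Thus Lemma \ref{lem:length} (i) gives the first inequality. For the second, it suffices by additivity to show that a non-zero coherent $\calN$ with $\deg_k\calN=0$ has Krull dimension less than $k$. By Bernstein's inequality $k\ge1$, and $\deg_{k-1}\calN<\infty$. We conclude by induction on $k$ and Lemma \ref{lem:length} (ii).
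\end{proof}

\begin{lemma}\label{lem:finiteorbit}
Suppose that a closed subgroup $K\subset G$ has finitely many orbits in $X$. For any $\lambda$ and any character $\eta$ of $\lie{k}$, the module $\D_\lambda\otimes_{\univ{k}}\CC_\eta$ is holonomic, and its characteristic cycle is at most the cycle of the scheme $\mu^{-1}(\lie{k}^\perp)$.
\end{lemma}

\begin{proof}
The scheme is supported on the conormal bundles of the orbits. The associated graded module is a quotient of its structure sheaf.
\end{proof}

\section{Multiplicity of $\D$-modules}

The aim of this section is to estimate the operations on $\D$-modules without assuming holonomicity, and to relate the estimates to characteristic cycles.

\subsection{Multiplicity of order $k$}

Let $E$ be a finitely generated module over the Weyl algebra $A_N$. We define $m_k(E)$ to be $0$, the Bernstein multiplicity, or $\infty$, according as the dimension of $E$ is less than, equal to, or greater than $N+k$. For arbitrary $E$, we take the supremum over finitely generated submodules. Then $m_k$ is additive. If $E$ has an exhaustive filtration compatible with the Bernstein filtration such that
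\begin{equation}\label{eqn:growth}
\dim F_tE\le(c+o(1))\,t^{N+k}/(N+k)!,
\end{equation}
then $m_k(E)\le c$.

We recall some terms from \cite[Section 4.3]{Ki}. Let $(\mathscr{A}_\lambda)$ be a family of algebras of twisted differential operators on a smooth variety $Y$. A trivialization consists of a surjective \'etale map $\varphi\colon U\to Y$ and isomorphisms $\mathscr{A}_\lambda|_U\simeq\D_U$. Two trivializations are equivalent if the closed $1$-forms comparing them on the fiber product span a finite-dimensional space. A bornology $\calB$ is an equivalence class of trivializations which are equivalent to themselves.

Choose a member of $\calB$ with affine $U$ and a closed embedding $\iota\colon U\to\CC^N$. For $\calM\in D^b_{qc}(\mathscr{A}_\lambda)$, we set
\[
m_k(\calM):=\sum_jm_k\bigl(\Gamma(\iota_+\varphi^*H^j\calM)\bigr).
\]
A family of modules is uniformly bounded exactly when $m_0$ is bounded on it.

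\begin{theorem}\label{thm:operations}
Up to bounded factors, $m_k$ depends only on $\calB$. Let $f$ be a morphism of smooth varieties and $\mathcal{E}$ an invertible sheaf, and use the induced bornologies. Then we have
\begin{align*}
m_k(Df_+\calM)&\le C\,m_k(\calM),& m_k(Lf^*\calM)&\le C\,m_k(\calM),\\
m_k(\mathcal{E}\otimes\calM)&\le C\,m_k(\calM),& m_{k+l}(\calM\boxtimes\calN)&\le C\,m_k(\calM)\,m_l(\calN)
\end{align*}
whenever the multiplicities on the right are finite. Here $C$ is independent of $\lambda$ and of the modules.
\end{theorem}

\begin{proof}
We first treat untwisted modules on affine spaces, following \cite{Be}. The assertion on $\boxtimes$ follows by multiplying Hilbert series. A polynomial map is a composition of a coordinate inclusion, a polynomial automorphism and a coordinate projection. An automorphism changes $m_k$ by a bounded factor by \eqref{eqn:growth}. The direct image by an inclusion and the inverse image by a projection are external products with a module of multiplicity one.

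The other two functors are iterated cones of a coordinate $x$ or of $\partial_x$. By the Fourier transform, it is enough to show
\[
m_k(\ker(x|_E))+m_k(E/xE)\le m_k(E).
\]
By the snake lemma, we may assume that $x$ is locally nilpotent or injective. In the first case $E=\CC[\partial_x]\otimes\ker x$ and $E=xE$, so equality holds. In the second case we may assume that $E$ has a good filtration $F$. Then the image of $F_tE$ in $E/xE$ has dimension at most $\dim F_tE-\dim F_{t-1}E$, and \eqref{eqn:growth} applies.

The rest is parallel to \cite[Section 4]{Ki}. Let $f$ be a morphism of affine varieties with embeddings $\iota,\iota'$, and extend it to a polynomial map $\tilde f$. Up to shifts, we have
\[
\iota'_+Df_+\calM\simeq D\tilde f_+\iota_+\calM,\qquad
\iota_+Lf^*\calM\simeq\iota_+\calO\otimes^L_{\calO}L\tilde f^*\iota'_+\calM.
\]
A tensor product over $\calO$ is an inverse image of an external product. Hence the estimates hold for untwisted modules on affine varieties.

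If $\varphi$ is a surjective \'etale map of affine varieties, then $\calM$ embeds in $\varphi_+\varphi^*\calM$. So $m_k(\varphi^*\calM)$ and $m_k(\calM)$ are comparable. Changing a trivialization by a closed $1$-form $\omega$ amounts to tensoring with a connection $\calO^\omega$ of rank one. The number $m_0(\calO^\omega)$ is bounded when $\omega$ stays in a finite-dimensional space \cite[Lemma 4.8]{Ki}. This proves the first assertion.

The estimates for $Lf^*$, $\boxtimes$ and $\mathcal{E}\otimes(\cdot)$ now follow by choosing compatible affine charts. For $Df_+$, \'etale base change reduces us to an affine target with trivial twist. The \v{C}ech resolution for a finite affine open covering then reduces us to an affine source.
\end{proof}

\subsection{Multiplicity on the flag variety}

On $X$ we use the bornology $\calB(G/B,G)$ of the family $(\D_\lambda)$. It is $G$-equivariant \cite[Proposition 5.9]{Ki}, and it is represented by the $W$-translates $U\simeq\CC^n$ of the open Bruhat cell with their usual trivializations.

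\begin{proposition}\label{prop:multdeg}
For any quasi-coherent $\D_\lambda$-module $\calM$, we have $m_k(\calM)\asymp\deg_k\calM$.
\end{proposition}

\begin{proof}
We may assume that $\calM$ is coherent. Fix a chart $U$ and put $E=\Gamma(U,\calM)$.

Let $E_0$ be a finite-dimensional generating subspace of $E$. Let $\gr E$ be the graded module for the order filtration generated by $E_0$. The space $\CC[x,\xi]_{\le t}E_0\subset\gr E$ is spanned by symbols of elements of the $t$-th term of the Bernstein filtration generated by $E_0$. Hence, if $m_k(E)<\infty$, the support of $\gr E$ has dimension at most $n+k$, and its $(n+k)$-dimensional cycle has degree at most $m_k(E)$ in $\CC^{2n}$. The projective embedding of $T^*U\simeq\CC^{2n}$ is given by fixed polynomials, and the charts cover $X$. This shows $\deg_k\calM\lesssim m_k(\calM)$.

Conversely, suppose $\deg_k\calM<\infty$. Write $\calL=\calO(D)$ with $D$ effective and with support $X\setminus U$. Passing to a quotient, we may assume that $\calM$ has no sections supported on $D$. The generators $x_i,\partial_i$ of $A_n$ are sections of $F_1\D_\lambda$ whose poles along $D$ are bounded independently of $\lambda$. Hence there is an integer $c$ depending only on $G$ such that, for a good filtration $F$ of $\calM$, the spaces
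\[
E_t:=\Gamma(X,F_t\calM\otimes\calO(ctD))
\]
form an exhaustive filtration of $E$ compatible with the Bernstein filtration.

Let $\mathcal{F}$ be the coherent sheaf on $\overline{T^*X}$ defined by the graded module $(\gr\calM)[z]$. Its $(n+k)$-dimensional cycle is the closure of $\CCy_k(\calM)$. For $t\gg0$,
\[
\dim E_t\le\sum_{j\le t}h^0(X,\gr_j\calM\otimes\calL^{ct})
=h^0\bigl(\overline{T^*X},\mathcal{F}\otimes(\calL^c\boxtimes\calO(1))^t\bigr).
\]
By \eqref{eqn:growth}, we obtain $m_k(E)\le c^{n+k}\deg_k\calM$.
\end{proof}

\subsection{Zuckerman functor}

Fix a closed embedding $G\subset\mathrm{SL}_N$. For a closed subgroup $K\subset G$, let $\deg K$ be its degree in the space $\CC^{N^2}$ of matrices. Recall that the Zuckerman derived functors are given by $\Dzuck{K}{M}{j}(V)=H^j(\lie{k},M;\calO(K)\otimes V)$.

\begin{proposition}\label{prop:zuckerman}
Let $\lambda$ be dominant and $\calM$ a quasi-coherent $\D_\lambda$-module. For any closed subgroup $K$ of $G$ and any $j$, we have $\Dzuck{K}{\{e\}}{j}(\Gamma(\calM))\simeq\Gamma(\calN)$ for a $\D_\lambda$-module $\calN$ such that
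\[
\deg_k\calN\lesssim\deg K\cdot\deg_k\calM.
\]
\end{proposition}

\begin{proof}
Let $i\colon K\to G$ be the inclusion and $a\colon G\times X\to X$ the action. By \cite[Proposition 6.5]{Ki}, we can take $\calN=H^{j-\dim K}Da_+(i_+\calO_K\boxtimes\calM)$. The bornology is $G$-equivariant. So, by Theorem \ref{thm:operations} and Proposition \ref{prop:multdeg}, it is enough to show $m_0(i_+\calO_K)\lesssim\deg K$.

Let $E$ be the direct image of $\calO_K$ in $\CC^{N^2}$. It is generated by a vector $v$ which is annihilated by the ideal of $K$ and invariant under left translation by $K$. The determinant acts invertibly on $E$. Hence $E$ is a module over the algebra of differential operators on $\mathrm{GL}_N$, which is generated by $\calO(\mathrm{GL}_N)$ and the infinitesimal left translations $\lie{gl}_N$.

Let $P_t$ be the space of polynomials of degree at most $t$ in the entries of $x$ and $x^{-1}$. It is stable under $\lie{gl}_N$. The $t$-th term of the Bernstein filtration generated by $v$ is therefore contained in $\U_t(\lie{gl}_N)P_tv$. Since $P_tv$ is stable under $\lie{k}$, the Poincar\'e--Birkhoff--Witt theorem bounds its dimension by
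\[
\binom{t+N^2-\dim K}{t}\dim(P_t|_K).
\]
On $K$, an element of $P_t$ agrees with a polynomial of degree at most $Nt$. Thus $\dim(P_t|_K)\le(\deg K+o(1))(Nt)^{\dim K}/(\dim K)!$, and $m_0(E)\le(2N)^{N^2}\deg K$.
\end{proof}

\section{Characteristic cycle and its leading term}

In this section, we bound the characteristic cycle of an irreducible module by its leading term. The center of $\lie{g}$ plays no role here or in the next section, so we assume in both that $G$ is semisimple and simply connected. Throughout this section, $\lambda$ is regular and dominant.

\subsection{Weyl group action on cycles}

Let $\St=T^*X\times_{\lie{g}^*}T^*X$ be the Steinberg variety. Up to a sign in the second factor, it is the union of the conormal bundles of the $G$-orbits in $X\times X$. For a simple reflection $s$, let $X\to X_s$ be the corresponding $\PP^1$-fibration.

\begin{fact}[{\cite[Chapter 3]{CG}}]\label{fact:springer}
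\begin{enumerate}[(i)]
\item The convolution algebra $H_{4n}(\St)$ is isomorphic to $\QQ[W]$. A simple reflection $s$ corresponds to the sum of the conormal bundles of the diagonal and of $X\times_{X_s}X$.
\item For $e$ in a nilpotent orbit $\OO$, the fiber $\mu^{-1}(e)$ has pure dimension $n-\frac12\dim\OO$. Each irreducible representation of $W$ occurs in the top homology of $\mu^{-1}(e)$ for exactly one orbit $\OO$.
\end{enumerate}
\end{fact}

In the situation of (ii), we say that the representation is attached to $\OO$.

Let $Y$ be a closed conic subset of the nilpotent cone with $\dim\mu^{-1}(Y)\le n+k$. The space $\Cyc_k(Y):=H_{2(n+k)}(\mu^{-1}(Y))$ has a basis consisting of the $(n+k)$-dimensional components of $\mu^{-1}(Y)$. The group $W$ acts on it by convolution.

\begin{lemma}\label{lem:constituents}
Let $N$ be a closed union of nilpotent orbits. The constituents of the $W$-module $\Cyc_k(Y\cap N)$ are attached to orbits in $N$. Those of $\Cyc_k(Y)/\Cyc_k(Y\cap N)$ are attached to orbits outside $N$.
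\end{lemma}

\begin{proof}
Filter the nilpotent cone by closed subsets, adding one orbit at a time and passing through $N$. The successive quotients of $\Cyc_k(Y)$ are the spaces $H_{2(n+k)}(\mu^{-1}(Y\cap\OO))$. Over $\OO$, the map $\mu$ is a fiber bundle. Hence such a space is either zero or the top homology of $Y\cap\OO$ with coefficients in the local system $e\mapsto H_{\mathrm{top}}(\mu^{-1}(e))$. Convolution is induced by endomorphisms of $R\mu_*\QQ$ \cite[Section 8.6]{CG}, so $W$ acts through the coefficients.
\end{proof}

\begin{lemma}\label{lem:numerical}
There is an action of $W$ on $H_{2(n+k)}(\overline{T^*X})$ for which the maps $\Cyc_k(Y)\to H_{2(n+k)}(\overline{T^*X})$ given by closure are equivariant. In particular, $|\deg(wz)|\lesssim\deg z$ for any effective $z\in\Cyc_k(Y)$ and $w\in W$.
\end{lemma}

\begin{proof}
Let $\CC^\times$ act by dilation. Convolution is defined in equivariant homology, which agrees with ordinary homology in the top degree. Thus $\Cyc_k(Y)\to H^{\CC^\times}_{2(n+k)}(T^*X)$ is $W$-equivariant. The target is $H_{\CC^\times}^{2(n-k)}(T^*X\times\CC)$. The zero section has complex codimension $n+1$, so restriction to its complement is an isomorphism onto $H^{2(n-k)}(\overline{T^*X})$. This isomorphism sends a conic cycle to its closure.

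Fix a norm on the homology of $\overline{T^*X}$. By Wirtinger's formula, the norm of the class of an effective cycle is at most a constant times its degree. This gives the second assertion.
\end{proof}

\subsection{Intertwining functors and projective functors}

The results of this subsection are well known for highest weight modules and Harish-Chandra modules. We need them for all finitely generated modules.

\begin{lemma}\label{lem:dimension}
Let $V$ be a non-zero finitely generated $\U_\lambda$-module and $\calM$ its localization. Then $Y:=\AV(V)$ is equal to $\mu(\Ch\calM)$, and $\dim\mu^{-1}(Y)=\dim\Ch\calM$.
\end{lemma}

\begin{proof}
For suitable good filtrations, $\gr\calM$ is a quotient of $\mu^*\gr V$, and $\gr V$ embeds in $\mu_*\gr\calM$. This gives the first assertion (cf.\ \cite{BoBr}).

Put $\dim\Ch\calM=n+k$ and let $\omega$ be the symplectic form. Recall that a regular form which vanishes on the smooth locus of a variety vanishes on that of every subvariety. Since $\Ch\calM$ is coisotropic, $\omega^{k+1}$ vanishes on it. The two pull-backs of $\omega$ agree on $\St$, and $\mu^{-1}(Y)$ is the image of $\St\cap(T^*X\times\Ch\calM)$ by the first projection. Hence $\omega^{k+1}$ vanishes on $\mu^{-1}(Y)$. This forces $\dim\mu^{-1}(Y)\le n+k$.
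\end{proof}

Fix $Y$ with $\dim\mu^{-1}(Y)\le n+k$. For a finitely generated $\U_\lambda$-module $V$ with $\AV(V)\subset Y$ and $w\in W$, set
\[
\cc_{w\lambda}(V):=\sum_j(-1)^j\CCy_k\bigl(H^j(\D_{w\lambda}\otimes^L_{\U_\lambda}V)\bigr)\in\Cyc_k(Y).
\]
This is additive in $V$, so it extends to modules with generalized infinitesimal character $\lambda$. If $w\lambda$ is dominant, the cycle is effective by Fact \ref{fact:BB} (ii).

\begin{proposition}\label{prop:intertwining}
We have $\cc_{w\lambda}(V)=w\cdot\cc_\lambda(V)$.
\end{proposition}

\begin{proof}
The derived localization at $w\lambda$ is obtained from that at $\lambda$ by composing the intertwining functors $I_s$ along a reduced expression of $w$ (\cite{BB83}, \cite[Chapter 3]{Mi}). So it is enough to compute $I_s$ on a coherent module $\calM$ with $\Ch\calM\subset\mu^{-1}(Y)$.

Let $q_1,q_2\colon X\times_{X_s}X\to X$ be the projections. Up to a twist by a line bundle, $I_s\calM=Dq_{1+}\calM'$, where $\calM'$ is the direct image of $q_2^*\calM$ from the complement of the diagonal. The diagonal is a section of $q_2$. Hence $\calM'$ is locally of the form $\calM\boxtimes\CC[f^{\pm1}]f^c$, where $f$ is a fiber coordinate vanishing on the diagonal and $c\in\CC$. For every $c$, the characteristic cycle of the second factor is the zero section plus the fiber over $0$. The cycle of $\calM'$ is therefore the sum of the pull-back of $\CCy_k(\calM)$ by $q_2$ and its push-forward by the diagonal.

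For a proper morphism, taking the associated graded module commutes with direct image in the Grothendieck group of coherent sheaves with prescribed supports \cite{La}. For $q_1$, this is the spectral sequence of the filtered relative de Rham complex, whose graded complex does not depend on the twist. On top-dimensional cycles, the direct image is intersection with the divisor $q_1^*T^*X$ followed by proper push-forward to $T^*X$. Applied to the two summands above, it gives convolution with the two summands of $s$ in Fact \ref{fact:springer} (i).
\end{proof}

Let $W_\lambda$ be the integral Weyl group of $\lambda$.

\begin{fact}[\cite{BG,Ja}]\label{fact:BG}
The functor $(\cdot)\otimes_{\U}\Delta(\lambda)$ is an equivalence from the category of finitely generated Harish-Chandra $(\U,\U_\lambda)$-bimodules onto a sum of blocks of the category $\calO$. For $x\in W_\lambda$, there is a projective functor $\theta_x$ such that $\theta_x\Delta(\lambda)$ is the projective cover of $L(x\lambda)$. On $\U_\lambda$-modules it is given by $\theta_x(\U_\lambda)\otimes_{\U}(\cdot)$. In the split Grothendieck group of projective functors, $\theta_x$ is an integral combination of compositions of translation functors.
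\end{fact}

\begin{proposition}\label{prop:projective}
Put $a_{xy}=[\Delta(y\lambda):L(x\lambda)]$ for $x,y\in W_\lambda$. Then
\[
\cc_\lambda(\theta_xV)=\sum_{y\in W_\lambda}a_{xy}\,y^{-1}\cc_\lambda(V).
\]
Moreover, for $k=0$ and $Y=\lie{b}^\perp$, we have $\cc_\lambda(\Delta(y\lambda))=y^{-1}\cc_\lambda(\Delta(\lambda))$.
\end{proposition}

\begin{proof}
Let $\calM$ be the localization of $V$. Define a map $\Psi$ of Grothendieck groups by
\[
\Psi[\Delta(\lambda+\eta)]=[R\Gamma(\calM\otimes\calO(\eta))]
\]
for integral weights $\eta$. Its target is the Grothendieck group of finitely generated modules which are finite over the center of $\U$ and have associated variety in $Y$. The map commutes with tensoring with finite-dimensional modules and with the projections to generalized infinitesimal characters. Hence $[\theta V]=\Psi[\theta\Delta(\lambda)]$ if $\theta$ is a composition of translation functors, and so also if $\theta=\theta_x$. By the BGG reciprocity, $[\theta_xV]=\sum_ya_{xy}\Psi[\Delta(y\lambda)]$.

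By Fact \ref{fact:BB} (ii), we have $\cc_{y\lambda}(\Psi[\Delta(y\lambda)])=\CCy_k(\calM)$. Proposition \ref{prop:intertwining} now gives the first formula. The second follows from the first for $V=\Delta(\lambda)$, because the matrix $(a_{xy})$ is invertible.
\end{proof}

\subsection{Leading term}

Let $V$ be an irreducible $\U_\lambda$-module with annihilator $I$ and localization $\calM$. Put $Y=\AV(V)$ and $\dim\Ch\calM=n+k$. Let $\OO$ be the orbit in Fact \ref{fact:primitive} and $\partial\OO=\overline{\OO}\setminus\OO$. By Lemma \ref{lem:dimension}, we can write
\[
\CCy_k(\calM)=z'+z''\quad\text{in }\Cyc_k(Y),
\]
where $z''$ collects the components contained in $\mu^{-1}(\partial\OO)$. We call $z'$ the leading term.

\begin{theorem}\label{thm:leading}
There is an element $\Theta\in\mathbb{Z}[W]$, with coefficients bounded in terms of $G$, such that $\Theta z'-\CCy_k(\calM)$ is effective. In particular, $z'\ne0$ and $\deg_k\calM\asymp\deg z'$.
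\end{theorem}

\begin{proof}
For $z\in\Cyc_0(\lie{b}^\perp)$, let $\psi(z)$ be the sum of the coefficients of the components not contained in $\mu^{-1}(\partial\OO)$. Put
\[
z_0:=\cc_\lambda(\Delta(\lambda))\in\Cyc_0(\lie{b}^\perp),\qquad
\Theta:=\sum_{w\in W}\psi(wz_0)\,w.
\]
By Lemma \ref{lem:finiteorbit}, there are only finitely many possibilities for $z_0$, and hence for $\Theta$.

The function $w\mapsto\psi(wz_0)$ is a matrix coefficient of $\Cyc_0(\lie{b}^\perp)/\Cyc_0(\lie{b}^\perp\cap\partial\OO)$. By Lemma \ref{lem:constituents}, this module has no constituent in common with $\Cyc_k(Y\cap\partial\OO)$. Since representations of $W$ are self-dual, the Schur orthogonality relations give
\begin{equation}\label{eqn:kill}
\Theta z''=0.
\end{equation}

We shall rewrite $\Theta$ in a positive form. Each element of $W$ is uniquely of the form $uy^{-1}$, where $u\lambda$ is dominant and $y\in W_\lambda$. For such $u$ and $x\in W_\lambda$, put
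\[
c_{ux}:=\psi\bigl(\cc_{u\lambda}(L(x\lambda))\bigr)\ge0.
\]
By Propositions \ref{prop:intertwining} and \ref{prop:projective}, we have
\[
\psi(uy^{-1}z_0)=\psi\bigl(\cc_{u\lambda}(\Delta(y\lambda))\bigr)=\sum_xa_{xy}c_{ux}.
\]
Applying the same propositions to $V$ and using \eqref{eqn:kill}, we obtain
\begin{equation}\label{eqn:positive}
\Theta z'=\Theta\cc_\lambda(V)=\sum_{u,x}c_{ux}\cc_{u\lambda}(\theta_xV).
\end{equation}
Every term on the right is effective.

It remains to find $x$ such that $c_{1x}\ge1$ and $V$ is a quotient of $\theta_xV$. Let $J/I$ be the minimal non-zero ideal of $\U/I$. By Fact \ref{fact:BG}, $(J/I)\otimes_{\U}\Delta(\lambda)$ is an irreducible subquotient $L(x\lambda)$ of $\Delta(\lambda)$, and there is a surjection $\theta_x(\U_\lambda)\to J/I$. Hence we have surjections
\[
\theta_xV\to(J/I)\otimes_{\U}V\to JV=V.
\]
By the same equivalence, $L(x\lambda)$ has annihilator $I$. So its associated variety has dimension $\frac12\dim\OO$. On the other hand, $\dim(\lie{b}^\perp\cap\OO')\le\frac12\dim\OO'$ for every orbit $\OO'$, because $\mu^{-1}(\lie{b}^\perp)$ has dimension $n$. Thus $\AV(L(x\lambda))$ is not contained in $\partial\OO$, and $c_{1x}\ge1$.

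Now \eqref{eqn:positive} gives $\Theta z'\ge\cc_\lambda(\theta_xV)\ge\CCy_k(\calM)$. The last assertion follows from Lemma \ref{lem:numerical}.
\end{proof}

\begin{corollary}\label{cor:dimension}
We have $k=\delta(V)$ and $\dim(Y\cap\partial\OO)<\dim Y$. The image by $\mu$ of each component of $z'$ has the same dimension as $Y$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dimension} and Fact \ref{fact:springer} (ii), $\dim(Y\cap\OO')\le\frac12\dim\OO'+k$ for every orbit $\OO'$. The image of a component of $z'$ has dimension at least $\frac12\dim\OO+k$. Since $z'\ne0$ and $Y\subset\overline{\OO}$, the assertions follow.
\end{proof}

\section{Normalized Bernstein degree}

In this section, we compare the leading term with $\nu(V)$ and prove Theorem \ref{thm:comparison}.

\subsection{Translation and Bernstein degree}

The following lemma says that a translation functor multiplies the Bernstein degree by a number depending only on the annihilator. We write $\Deg_d$ for the Bernstein degree of a module of dimension $d$, and put $\Deg_d=0$ on modules of smaller dimension.

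\begin{lemma}\label{lem:rank}
Let $I$ be a primitive ideal with regular infinitesimal character and $F$ a finite-dimensional $G$-module. Let $T$ be the composition of $F\otimes(\cdot)$ with the projection to a generalized infinitesimal character. There is a number $r$ such that
\[
\Deg_d(TV)=r\Deg V\qquad(d=\Dim V)
\]
for every irreducible module $V$ with annihilator $I$.
\end{lemma}

\begin{proof}
Put $R=\U/I$ and $f=\dim F$. The center of $\U$ maps into the finite-dimensional algebra $(\End F\otimes R)^G$. Hence the projection is given by a $G$-invariant idempotent $\pi\in\End F\otimes R=M_f(R)$. Let $Q$ be the simple artinian quotient ring of $R$. Let $l$ be the length of $Q$ and $b$ the length of the right $Q$-module $\pi Q^f$. We shall show that $r=b/l$ works.

Let $\Pi$ be the direct sum of $l$ copies of $\pi$. Since $(\pi Q^f)^l\simeq Q^b$, there are matrices $A,B$ over $Q$ with $B\Pi A=1_b$. Clearing denominators, we obtain matrices over $R$ with $B\Pi A=s1_b$ for a regular element $s\in R$. We have $\Dim(R/Rs)<\Dim R$. So some $u\in\U$ maps into $Rs$ and has a symbol $\sigma(u)$ which does not vanish identically on $\OO$. Multiplying $B$ on the left, we may assume
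\[
B\Pi A=u1_b.
\]
Applying $\Ad(g)$ to the entries of $\Pi$ conjugates $\Pi$ by a scalar matrix. Hence we may replace $u$ by $\Ad(g)u$ for any $g\in G$. Every $d$-dimensional component of $\AV(V)$ meets $\OO$ by Corollary \ref{cor:dimension}. Taking $g$ generic, we may therefore assume that $\sigma(u)$ vanishes identically on none of these components.

The kernel of $\sigma(u)$ on $\gr V$ then has dimension less than $d$, so $\dim uF_tV=\dim F_tV-o(t^d)$. It follows that
\[
\dim\Pi A(F_tV)^b\ge b\dim F_tV-o(t^d).
\]
For some constant $c$, the space on the left lies in the $(t+c)$-th term of the good filtration of $(TV)^l$ induced from $(F\otimes V)^l$. Therefore $\Deg_d(TV)\ge(b/l)\Deg V$.

The same argument for $1-\pi$ gives the lower bound $(f-b/l)\Deg V$ for the complementary summand. Since $\Deg(F\otimes V)=f\Deg V$, both inequalities are equalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}\label{sect:comparison}

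Assume first that $\lambda$ is regular, and retain the notation of Theorem \ref{thm:leading}. The assertion on dimensions is Corollary \ref{cor:dimension}. Put $d=\Dim V$ and $a=n-\frac12\dim\OO$, so that $a+d=n+k$. Write $z'=\sum m_\Lambda\Lambda$ and set
\[
\beta(V):=c_1(\calL)^a\,c_1(\calO(1))^d\cdot\overline{z'}
=\sum_\Lambda m_\Lambda\deg\mu(\Lambda)\cdot\deg_{\calL}\Lambda_e,
\]
where $\Lambda_e$ is a general fiber of $\Lambda\to\mu(\Lambda)$. Clearly $\beta(V)\le\deg z'$. Each $\Lambda$ is a component of $(X\times\mu(\Lambda))\cap T^*X$, so B\'ezout's inequality gives $\deg\Lambda\lesssim\deg\mu(\Lambda)$. With Theorem \ref{thm:leading}, this shows
\[
\beta(V)\asymp\deg z'\asymp\deg_k\calM.
\]

The morphism $\mu$ is projective and $\calL$ is relatively ample. By Serre's vanishing theorem, for $t\gg0$ the module $\Gamma(\calM\otimes\calL^t)$ has a good filtration with graded module $\mu_*(\gr\calM\otimes\calL^t)$. Computing its lengths at the generic points of the $d$-dimensional components of $Y$, we find
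\[
\Deg_d\Gamma(\calM\otimes\calL^t)=(\beta(V)+o(1))\,t^a/a!.
\]
By Fact \ref{fact:BB} (iii) and Lemma \ref{lem:rank}, the ratio $\kappa(I):=\Deg V/\beta(V)$ depends only on $I$ and $\lambda$. Thus
\begin{equation}\label{eqn:kappa}
\Deg V\asymp\kappa(I)\deg_k\calM
\end{equation}
for all irreducible $V$ with annihilator $I$.

We shall estimate $\kappa(I)$. Let $L$ be an irreducible highest weight module with annihilator $I$. By Lemma \ref{lem:finiteorbit}, its localization has $\deg_0\asymp1$. Hence $\kappa(I)\asymp\Deg L$. Let $L^\vee$ be the contragredient lowest weight module. It is the twist of $L$ by a Chevalley involution, so $\Deg L^\vee=\Deg L$.

Consider the irreducible $(\lie{g}\oplus\lie{g})$-modules $L\boxtimes L^\vee$ and $J/I$. By Fact \ref{fact:primitive}, a primitive ideal of $\U\otimes\U$ is the annihilator of an external product, so it is determined by its intersections with the two factors. Hence these two modules have the same annihilator. Their localizations have $\deg_0\asymp1$, by Lemma \ref{lem:finiteorbit} for a Borel subgroup and for the diagonal subgroup of $G\times G$. So \eqref{eqn:kappa} for $G\times G$ gives
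\[
(\Deg L)^2=\Deg(L\boxtimes L^\vee)\asymp\Deg(J/I)=\Deg(\U/I).
\]
Therefore $\kappa(I)\asymp\Deg(\U/I)^{1/2}$, and \eqref{eqn:kappa} becomes $\nu(V)\asymp\deg_k\calM$.

Now let $\lambda$ be any dominant weight. Then $\lambda+2\rho$ is regular and dominant, and $V_1:=\Gamma(\calM\otimes\calL)$ is irreducible. Let $F_0$ be the self-dual module of highest weight $2\rho$. By Fact \ref{fact:BB} (iii), $V$ is a summand of $F_0\otimes V_1$. By adjunction, $V_1$ is a quotient of $F_0\otimes V$. Moreover, for any module $E$, the algebra $\U/\Ann(F_0\otimes E)$ embeds in $\End F_0\otimes\U/\Ann E$ by a filtered map. Hence
\begin{equation}\label{eqn:singular}
\delta(V)=\delta(V_1),\qquad\nu(V)\asymp\nu(V_1).
\end{equation}
Since $\calM$ and $\calM\otimes\calL$ have the same characteristic cycle, the theorem follows from the regular case. \qed

\medskip
We note two consequences. First, $\nu(V)\gtrsim1$ for every irreducible $V$. Second, by Lemma \ref{lem:finiteorbit}, every Verma module $\Delta$ satisfies $\delta(\Delta)=0$ and $\nu(\Delta)\asymp1$.

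\section{Application to representation theory}

We return to a connected reductive group $G$, and prove the remaining results stated in the introduction.

\subsection{$\univ{g}^{G'}$-modules}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\U^{G'}$-module $H_j(\lie{g}',K';V\otimes V')$ is a summand of $H_j(\lie{g}',\lie{k}';V\otimes V')$. By Lemma \ref{lem:relative}, we may assume $K'=\{e\}$. By the long exact sequences, we may assume that $V$ and $V'$ are irreducible.

The center $\lie{z}$ of $\lie{g}$ acts on $V$ by a character, which we can move to $V'$. The K\"unneth formula then splits off the homology of $\lie{g}'\cap\lie{z}$, at the cost of a factor $2^{\dim\lie{z}}$. Hence we may assume that $G$ is adjoint, $G\subset\mathrm{SL}(\lie{g})$ and $d(G')=\deg G'$.

We next reduce to the identity component $G'_0$, by an argument familiar from \cite{LP}. Put $R=\U^{G'_0}$ and $\Sigma=G'/G'_0$. Let $p$ be the averaging idempotent of the skew group ring $R\rtimes\Sigma$. For an $R$-module $E$, the $R$-module $(R\rtimes\Sigma)\otimes_RE$ is a sum of $|\Sigma|$ twists of $E$. An $R^\Sigma$-submodule $E_1\subset E$ gives the submodule $Rp\otimes E_1$, whose $\Sigma$-invariant part is $p\otimes E_1$. By Lemma \ref{lem:length} (i),
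\[
\Len^k_{R^\Sigma}(E)\le|\Sigma|\Len^k_R(E).
\]
Since $\deg G'=|\Sigma|\deg G'_0$, we may assume that $G'$ is connected.

Let $H$ be the derived group of $G'$. Let $T_0$ be a maximal torus of the centralizer $Z_G(H)$ containing the connected center of $G'$. Up to conjugacy there are finitely many connected semisimple subgroups of $G$, and hence finitely many pairs $(H,T_0)$. Thus the constants for the group $\widehat G:=G\times HT_0$ can be chosen to depend only on $G$.

Extend $V'$ to $\lie{h}\oplus\lie{t}_0$, letting $\lie{t}_0$ act by a character. Then $E:=V\boxtimes V'$ is an irreducible $\widehat{\lie{g}}$-module with $\delta(E)=k$ and $\nu(E)=\nu(V)\nu(V')$. Embed $G'$ diagonally in $\widehat G\subset\mathrm{SL}(\lie{g}\oplus\lie{g})$, which does not change its degree. Put $Z=\Dzuck{G'}{\{e\}}{j}(E)$. Theorem \ref{thm:comparison}, Proposition \ref{prop:zuckerman} and Lemma \ref{lem:lengthdeg} give
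\[
\Len^k_{\U(\widehat{\lie{g}})}(Z)\lesssim\deg G'\cdot\nu(V)\nu(V').
\]

By \cite[Lemma 6.3]{Ki} and the Poincar\'e duality, $Z^{G'}\simeq H_{\dim G'-j}(\lie{g}';V\otimes V')$ as $\U^{G'}$-modules. Let $E_1\subset Z^{G'}$ be a $\U^{G'}$-submodule. Then $\U E_1$ is stable under $\lie{g}\oplus0$ and under the diagonal $\lie{g}'$, while $0\oplus\lie{t}_0$ acts by scalars. So $\U E_1$ is a $\widehat{\lie{g}}$-submodule. Since $G'$ is reductive, $(\U E_1)^{G'}=E_1$. Lemma \ref{lem:length} (i) completes the proof.
\end{proof}

\subsection{Nilpotent homology and uniform boundedness}

For $x\in X$, let $\lie{b}_x$ be the corresponding Borel subalgebra and $\lie{n}_x=[\lie{b}_x,\lie{b}_x]$ its nilradical.

\begin{proposition}\label{prop:nhomology}
Let $V$ be a $\lie{g}$-module of finite length.
\begin{enumerate}[(i)]
\item If $\delta(V)=0$, then $\dim H_*(\lie{n}_x;V)\lesssim\nu(V)$ for all $x$.
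\item If $\delta(V)=0$, then $\dim H_*(\lie{n}_x;V)\gtrsim\nu(V)$ for $x$ in a dense open subset.
\item If $\delta(V)>0$, then $H_*(\lie{n}_x;V)$ is infinite dimensional for some $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $V$ is irreducible. Put $\lie{t}=\lie{b}_x/\lie{n}_x$ and $H_q=H_q(\lie{n}_x;V)$. By the Casselman--Osborne lemma, $\univ{t}$ acts on $H_q$ through a quotient of dimension $|W|$. Hence $\dim H_q\le|W|\sup_\eta\dim H_0(\lie{t};H_q\otimes\CC_\eta)$. The Hochschild--Serre spectral sequence gives
\[
\dim H_0(\lie{t};H_q\otimes\CC_\eta)\le\dim H_q(\lie{b}_x;V\otimes\CC_\eta)+2^{\dim\lie{t}}\sum_{q'<q}\dim H_{q'}.
\]
By induction on $q$ and Shapiro's lemma, any irreducible $V$ satisfies
\begin{equation}\label{eqn:verma}
\dim H_*(\lie{n}_x;V)\lesssim\sup_\Delta\dim H_*(\lie{g};V\otimes\Delta),
\end{equation}
where $\Delta$ runs over the Verma modules for $\lie{b}_x$. Since $\U^G$ acts on $V$ by scalars, (i) follows from Theorem \ref{thm:main} for $G'=G$.

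(ii) Suppose first that $V$ has a regular generalized infinitesimal character, represented by a dominant $\lambda$. Let $\epsilon\colon H_{2n}(\overline{T^*X})\to H_{2n}(X)=\QQ$ be the push-forward. On a conic cycle, it is the coefficient of the zero section.

For a $\U_\lambda$-module, the $\lie{n}_x$-homology is the direct sum of $|W|$ weight spaces. They are the derived fibers at $x$ of the derived localizations at the weights $w\lambda$ (\cite{BB83}, \cite[Chapter 3]{Mi}). By Proposition \ref{prop:intertwining} and additivity, for generic $x$ the numbers $\epsilon(w\cc_\lambda(V))$ are the Euler characteristics of the generalized weight spaces of $H_*(\lie{n}_x;V)$.

For generic $x$, the module $\Delta(y\lambda)$ $(y\in W)$ is free of rank one over $\U(\lie{n}_x)$. Its homology is a line whose weight determines $y$. Hence the functionals $\epsilon\circ w$ are linearly independent. Since $\dim H_{2n}(\overline{T^*X})=\dim H_*(X)=|W|$, the functional $\deg$ is a linear combination of them, with coefficients depending only on $G$. By Theorem \ref{thm:comparison},
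\[
\nu(V)\asymp\deg\cc_\lambda(V)\lesssim\sum_w|\epsilon(w\cc_\lambda(V))|\le\dim H_*(\lie{n}_x;V).
\]

In general, let $F_0$ be as in Subsection \ref{sect:comparison}. The module $F_0\otimes V$ has the same associated variety as $V$, and the preimage of this variety by $\mu$ has dimension $n$. So $F_0\otimes V$ has finite length and $\delta=0$. Let $E$ be the sum of its summands with regular generalized infinitesimal characters. By \eqref{eqn:singular} and the case just treated,
\[
\nu(V)\lesssim\nu(E)\lesssim\dim H_*(\lie{n}_x;F_0\otimes V)\le\dim F_0\cdot\dim H_*(\lie{n}_x;V).
\]

(iii) Suppose that $H_*(\lie{n}_x;V)$ is finite dimensional for all $x$. With the diagonal action of $\lie{g}$, the sheaf $\calO_G\otimes V\simeq\D_G\otimes_{\U}V$ is a coherent $\D_G$-module. The algebra $\lie{n}=[\lie{b},\lie{b}]$ acts on it by $\D_G$-endomorphisms via $(\xi f)(g)=(\Ad(g)\xi)f(g)$. The corresponding Chevalley--Eilenberg complex consists of free $\calO_G$-modules, and its fiber at $g$ computes $H_*(\Ad(g)\lie{n};V)$. A bounded complex of coherent $\D$-modules whose derived fibers are all finite dimensional has holonomic cohomology \cite[Theorem 3.3.1]{HTT}. Hence $H_0(\lie{n};\calO_G\otimes V)$ is holonomic.

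Let $V''=\Gamma(\calM)$ be an irreducible quotient of $V$, with $\calM$ as in Theorem \ref{thm:comparison}. Evaluation maps $H_0(\lie{n};\calO_G\otimes V)$ onto the pull-back of $\calM$ to $G$. So $\calM$ is holonomic and $\delta(V'')=0$. By (i), the kernel of $V\to V''$ also has finite-dimensional homology for all $x$. By induction on the length, $\delta(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Condition (i) means that the lengths are bounded and that $m_0$ is bounded on the irreducible localizations of the composition factors. By Proposition \ref{prop:multdeg} and Theorem \ref{thm:comparison}, this is equivalent to (ii). Conditions (ii) and (iii) are equivalent by Proposition \ref{prop:nhomology}. For irreducible modules, (ii) implies (iv) by Theorem \ref{thm:main}, and (iv) implies (iii) by \eqref{eqn:verma}.
\end{proof}

The following corollary makes \cite[Theorem 1.3]{Ki} quantitative. It also replaces the factor $(\dim F)^2$ in \cite[Lemma 7.27]{Ki} by $\dim F$.

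\begin{corollary}\label{cor:operations}
Let $\lie{p}$ be a parabolic subalgebra with Levi quotient $\lie{l}$. Let $V$ be a $\lie{g}$-module and $E$ an $\lie{l}$-module, both of finite length with $\delta=0$. Then the modules below have finite length and $\delta=0$, and satisfy the following estimates.
\begin{enumerate}[(i)]
\item $\nu(F\otimes V)\lesssim\dim F\cdot\nu(V)$ for any finite-dimensional $\lie{g}$-module $F$.
\item $\nu(\U\otimes_{\univ{p}}E)\asymp\nu(E)$.
\item $\nu(\Dzuck{K}{M}{j}(V))\lesssim\deg K\cdot\nu(V)$ if $M\subset K\subset G$ are closed subgroups, $M$ is reductive and $V$ is a $(\lie{g},M)$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii), the finiteness of the length and the vanishing of $\delta$ follow from \cite[Theorem 7.28 and Proposition 7.10]{Ki} and Theorem \ref{thm:criterion}. The estimates follow from Proposition \ref{prop:nhomology}. Indeed, $\dim H_*(\lie{n}_x;F\otimes V)\le\dim F\cdot\dim H_*(\lie{n}_x;V)$. For generic $x$ we have $\lie{g}=\lie{n}_x+\lie{p}$, so
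\[
H_*(\lie{n}_x;\U\otimes_{\univ{p}}E)\simeq H_*(\lie{n}_x\cap\lie{p};E),
\]
and $\lie{n}_x\cap\lie{p}$ maps isomorphically onto the nilradical of a generic Borel subalgebra of $\lie{l}$.

For (iii), apply Lemma \ref{lem:relative} to the function $\nu$, extended by $\infty$ to modules which have infinite length or $\delta>0$. This reduces us to $M=\{e\}$, and then to irreducible $V$. That case follows from Proposition \ref{prop:zuckerman} and Theorem \ref{thm:comparison}.
\end{proof}

\subsection{Optimality}

We first show that $d(G')$ is the correct order of the constant for every subgroup. Recall that $\nu\asymp1$ on Verma modules.

\begin{proposition}\label{prop:sharp}
For every reductive subgroup $G'$ of $G$, there are Verma modules $V$ of $\lie{g}$ and $V'$ of $\lie{g}'$, for suitable Borel subalgebras, such that
\[
\Len^0_{\U^{G'}}(H_0(\lie{g}';V\otimes V'))\gtrsim d(G').
\]
\end{proposition}

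\begin{proof}
We may assume that $G$ is adjoint. We may also pass to a subgroup of $G'$ of bounded index, since this enlarges $\U^{G'}$. We shall find a finite abelian group of order $\gtrsim d(G')$ which acts on the homology with many different characters.

Let $H$ be the derived group of $G'_0$. The group $HZ_G(H)_0$ has bounded index in the normalizer of $H$, and the identity component of $G'\cap Z_G(H)_0$ is a torus. By Jordan's theorem, the latter group has a diagonalizable subgroup of bounded index. Such a subgroup normalizes a maximal torus $T_0$ of $Z_G(H)_0$. So we may assume $G'=HA$ with $A\subset T_0$, and then $d(G')\lesssim\deg A$.

Take roots with respect to a maximal torus of $G$ containing $T_0$. They are the non-constant matrix entries of $A$. The degree of a subvariety of an affine space is bounded by a constant times its largest multidegree in the corresponding product of projective lines. Hence there is a set of $\dim A$ roots whose common kernel in $A$ is finite of order $\gtrsim\deg A$. Let $T_1$ be the identity component of their common kernel in $T_0$. That kernel has a bounded number of components. So $\Phi:=A\cap T_1$ is finite and $|\Phi|\gtrsim d(G')$.

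Put $M=Z_G(T_1)$, a Levi subgroup containing $G'$. Its connected center lies in $T_0$ and is annihilated by the chosen roots, so it is $T_1$. In particular, $\lie{g}'$ meets the center of $\lie{m}$ trivially.

Take Borel subgroups $B'=T'N'$ of $G'_0$ and $TN$ of $M$ with $T'\subset T$ and $N'\subset N$. Let $S$ be the identity component of the kernel of the action of $T'$ on $N'\backslash N$. We claim $S\subset[M,M]$. The torus $S$ acts trivially on $\mathrm{Lie}(N)/\mathrm{Lie}(N')$. Hence $\lie{m}$ and $\lie{h}$ have the same number of non-zero $S$-weights, counted with multiplicity, and $[\lie{s},\lie{m}]\subset\lie{h}$. The subalgebra $\lie{m}_1\subset\lie{h}$ generated by $[\lie{s},\lie{m}]$ is an ideal of $\lie{m}$, and $\lie{s}\subset\lie{m}_1+\lie{t}_1$. Since $\lie{g}'\cap\lie{t}_1=0$, we get $\lie{s}\subset\lie{m}_1$, which proves the claim.

Identify $N$ with its open orbit in the flag variety $X_M$ of $M$. The set $N'Z_N(S)$ is dense in $N$, and the generic stabilizer of a torus action is its kernel. So a generic point $x\in Z_N(S)$ has a stabilizer in $B'$ with identity component $S$, and its orbit has a transversal slice in $Z_N(S)$. Thus, analytically near $x$, the variety $X_M$ is the product of $B'/S$ and a slice fixed pointwise by $S$.

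Let $E$ be the Verma module of $\lie{m}$ induced from the trivial character of the Borel subalgebra at $x$. For a finite-dimensional $M$-module $F$, the dual of $F\otimes E$ is the space of formal germs at $x$ of $F^*$-valued functions. By the product structure, an $S$-fixed vector of $F^*$ extends to a $\lie{b}'$-invariant germ. Therefore
\begin{equation}\label{eqn:nonvanishing}
F^S\ne0\ \Longrightarrow\ H_0(\lie{b}';F\otimes E)\ne0.
\end{equation}

Choose a parabolic subalgebra $\lie{p}$ with Levi factor $\lie{m}$. Put $V=\U\otimes_{\univ{p}}E$ and $V'=\U(\lie{g}')\otimes_{\U(\lie{b}')}\CC$. Then
\[
H_0(\lie{g}';V\otimes V')\simeq H_0(\lie{b}';\mathrm{Sym}(\lie{g}/\lie{p})\otimes E).
\]
The torus $T_1$ acts on this space, and its subgroup $\Phi\subset G'$ commutes with $\U^{G'}$. So the length is at least the number of characters of $\Phi$ which occur.

Let $\gamma$ be a weight of $T_1$ on $\lie{g}/\lie{p}$, of multiplicity $n_\gamma$. The product of the $T$-root vectors in this weight space is a vector of $\mathrm{Sym}(\lie{g}/\lie{p})$ whose $T$-weight extends to a character of $M$. It is thus fixed by $S$, and it has $T_1$-weight $n_\gamma\gamma$. By \eqref{eqn:nonvanishing}, all sums of the weights $n_\gamma\gamma$ occur in the homology. The weights $\gamma$ generate the character group of $T_1$, because $G$ is adjoint. Hence these sums restrict to a subgroup of bounded index in the dual of $\Phi$. The length is therefore $\gtrsim|\Phi|\gtrsim d(G')$.
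\end{proof}

Finally, we show that the product $\nu(V)\nu(V')$ cannot be improved, even for irreducible modules.

\begin{proposition}\label{prop:sharp2}
Let $G=\mathrm{SL}_2$. For any integers $r\ge3$ and $s\ge1$, there are irreducible $\lie{g}$-modules $V$ and $V'$ with $\delta=0$ such that
\[
\nu(V)\asymp r,\qquad\nu(V')\asymp s,\qquad\dim H_0(\lie{g};V\otimes V')\ge(r-2)s.
\]
\end{proposition}

\begin{proof}
Take a non-integral $\lambda$. Then $\lambda$ and $-\lambda$ are regular and dominant, and $\D_\lambda^{\mathrm{op}}\simeq\D_{-\lambda}$. Let $\calM$ be the minimal extension to $\PP^1$ of a regular $\lambda$-twisted connection of rank one with non-trivial monodromy at exactly $r$ points. Let $\calM'$ be the minimal extension of an irreducible regular $(-\lambda)$-twisted connection of rank $s$ on the complement of three other points. They exist because the twist only prescribes the product of the local monodromies to be a given scalar.

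Put $V=\Gamma(\calM)$ and $V'=\Gamma(\calM')$. Theorem \ref{thm:comparison} gives the estimates of $\nu$. We have
\[
V'\otimes^L_{\U_\lambda}V\simeq R\Gamma(\PP^1,\calM'\otimes^L_{\D_\lambda}\calM),
\]
and this complex is concentrated in degrees $-1$ and $0$. It computes the de Rham cohomology of the untwisted module $\calM'\otimes_{\calO}\calM$. The characteristic cycle of that module contains the zero section $s$ times, and $r$ cotangent fibers $s$ times each. By the index formula, the Euler characteristic is at least $rs-2s$. The cohomology in degree $0$ is $H_0(\lie{g};V\otimes V')$, which proves the proposition.
\end{proof}

\end{document}
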